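\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bR}{\mathbf R}\newcommand{\bC}{\mathbf C}\newcommand{\bF}{\mathbf F}
\newcommand{\bE}{\mathbf E}\newcommand{\bY}{\mathbf Y}\newcommand{\bH}{\mathbf H}
\newcommand{\bW}{\mathbf W}\newcommand{\bX}{\mathbf X}\newcommand{\bZ}{\mathbf Z}
\newcommand{\bD}{\mathbf D}\newcommand{\bI}{\mathbf I}\newcommand{\bM}{\mathbf M}
\newcommand{\bU}{\mathbf U}\newcommand{\bV}{\mathbf V}\newcommand{\bO}{\mathbf O}
\newcommand{\bP}{\mathbf P}\newcommand{\bs}{\mathbf s}\newcommand{\bw}{\mathbf w}
\newcommand{\bc}{\mathbf c}\newcommand{\bu}{\mathbf u}
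\newcommand{\bSig}{\boldsymbol\Sigma}\newcommand{\bOm}{\boldsymbol\Omega}
\newcommand{\bPhi}{\boldsymbol\Phi}\newcommand{\bGam}{\boldsymbol\Gamma}
\newcommand{\bxi}{\boldsymbol\xi}\newcommand{\bze}{\boldsymbol\zeta}
\newcommand{\bDel}{\boldsymbol\Delta}
\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}
\newcommand{\amix}{\alpha_{\rm mix}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\av}{av}\DeclareMathOperator{\rms}{rms}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\hat}{\widehat}\renewcommand{\tilde}{\widetilde}

\title{\bf Minimax Rates and Oracle Inference for\\ High-Dimensional Matrix-Variate Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
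This paper determines the minimax rate for the loadings of a matrix-variate factor model, based on $T$ observations of size $p\times q$ whose noise is weakly dependent across rows, columns and time. The best available rate for the row loadings is $(qT)^{-1/2}+(pq)^{-1}+(pT)^{-1}$, and asymptotic normality has required both $T=o(p^2q)$ and $q=o(p^2T)$. We propose a median of instrumental-variable regressions started from $\alpha$-PCA. Its error is $(qT)^{-1/2}+\rho_1/q+\rho_2/T$, where $\rho_1,\rho_2=O(1/p)$ measure the contemporaneous and long-lag correlation between rows once the largest correlations are discarded. We prove a matching lower bound for all $\rho_1,\rho_2$ and all relative sizes of $p,q,T$. The estimator is asymptotically equivalent to the oracle that knows the factors and column loadings, in exactly the range where any estimator can be. Under geometric mixing and $\log q=o(T)$, this range is $T=o(p^2q)$. If the noise is sparsely correlated across rows, with an unknown pattern, no restriction on $p,q,T$ is needed. We also give a covariance estimator that is consistent throughout the range.
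\end{abstract}

\section{Introduction}

Many data sets record a table at each time: trade volumes between countries, economic indicators by region, or the pixels of an image. The two sides of the table and the length of the record can differ greatly in size. One would like inference to be valid whatever their relative sizes and, if that is impossible, to know where the limit lies.

We study this question for the matrix-variate factor model
\begin{equation}\label{model}
\bY_t=\bR\bF_t\bC^\top+\bE_t,\qquad 1\le t\le T.
\end{equation}
Here $\bY_t$ is an observed $p\times q$ matrix, $\bF_t$ is a latent $k\times r$ factor matrix, $\bR$ and $\bC$ are the row and column loadings, and $\bE_t$ is noise. We discuss $\bR$ only, since transposing the data gives the results for $\bC$.

An oracle that knows $\bC$ and the factors can estimate each row of $\bR$ with an asymptotically normal error of order $(qT)^{-1/2}$. \citet{CF} proved that their $\alpha$-PCA estimator has error $\min\{p,qT\}^{-1/2}$, and that it has the oracle's limit law if $qT=o(p^2)$. The projected estimator of \citet[Corollary 3.1 and Theorem 3.2]{YHKZ} improves the rate to
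\begin{equation}\label{old}
\frac1{\sqrt{qT}}+\frac1{pq}+\frac1{pT},
\end{equation}
and is asymptotically normal if $T=o(p^2q)$ and $q=o(p^2T)$. To our knowledge these remain the best results for noise that may be dependent in all three directions, and it has not been known whether the last two terms of \eqref{old} are necessary.

Both terms arise because row $i$ of the data is regressed on estimates of $\bF_t$ and $\bC$ that are correlated with the noise in that row. We propose to use these estimates as instruments, to compute them from small random parts of the data, and to take the median over several such parts. We call this the median instrumental-variable (MIV) estimator.

The paper makes three contributions. First, MIV differs from the oracle by $O_p(\beta)+o_p((qT)^{-1/2})$, where
\begin{equation}\label{beta}
\beta=\frac{\rho_1}{q}+\frac{\rho_2}{T}
\end{equation}
and $\rho_1,\rho_2$ are trimmed averages of noise covariances between rows. They are always $O(1/p)$, which recovers \eqref{old}, and they are often much smaller or zero. The estimator needs neither their values nor the locations of the large covariances.

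Second, no estimator does better. The minimax rate is $(qT)^{-1/2}+\beta$, and equivalence to the oracle is attainable if and only if $\sqrt{qT}\beta\to0$. Table~\ref{tab} lists some consequences. In particular, the condition $qT=o(p^2)$ of \citet{CF} cannot simply be deleted for any estimator: $T=o(p^2q)$ is necessary even for Gaussian, serially independent data satisfying all their assumptions.

Third, the limiting covariance can be estimated consistently whenever $\sqrt{qT}\beta\to0$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Noise & Minimax rate & Oracle equivalence iff\\
\midrule
(a) weakly dependent & $(qT)^{-1/2}+(pq)^{-1}+(pT)^{-1}$ & $T=o(p^2q)$, $q=o(p^2T)$\\
(b) autocovariance tails $O(u^{-\tau})$ & $(qT)^{-1/2}+(pq)^{-1}+(pT^{1+\tau})^{-1}$ & $T=o(p^2q)$, $q=o(p^2T^{1+2\tau})$\\
(c) geometric mixing, $\log q=o(T)$ & $(qT)^{-1/2}+(pq)^{-1}$ & $T=o(p^2q)$\\
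(d) as (c), with sparse covariance & $(qT)^{-1/2}$ & always\\
(e) sparsely correlated rows & $(qT)^{-1/2}$ & always\\
\bottomrule
\end{tabular}
\caption{Special cases, defined in Corollary~\ref{cor}. The upper bound in (a) is that of \citet{YHKZ}.}\label{tab}
\end{table}

\subsection{More related work}

Model \eqref{model} was studied by \citet{WLC} under serially uncorrelated noise, and it extends the vector model of \citet{Bai}. \citet{BHLT} carry projected estimation over to tensors. Weighting by a separable noise covariance \citep{HHLW} changes the limiting variance but retains the two growth conditions above. The term $(pq)^{-1}$ also remains in the recent bound for iterated projection of \citet[Theorem 2]{CHJX}. Minimax lower bounds for loading spaces are available under independent Gaussian noise \citep{ZX,CWC}, where the phenomena studied here do not occur. Heteroskedastic PCA \citep{ZCW,ZC} removes the bias caused by a \emph{known} sparse set of noise covariances. We allow the set to be unknown, as in \citet{FLM}.

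Several of our ingredients are classical. Instrumental variables in factor analysis go back to \citet{Mad}; see also \citet{Bol}. \citet{Han} used medians to guard against invalid instruments, and \citet{OP} reconstructed one block of a low-rank matrix from the others. Non-identifiability as a source of minimax error appears in \citet{ANW}. One of our lower bounds uses the linear regressions of the beta--binomial pair, which are discussed by \citet{DKS}.

\subsection{Notation and organization}

We write $\bR_i$ and $\bC_j$ for rows of $\bR$ and $\bC$, viewed as column vectors, and $Y_{t,ij}$ and $e_{t,ij}$ for entries of $\bY_t$ and $\bE_t$. A pair $(i,j)$ is a \emph{cell}. The symbols $\av$ and $\rms$ denote the average and the root mean square over the indicated indices, and $\|\cdot\|$ is the Euclidean or spectral norm. Fix $\alpha\ge-1$. For any series $\bM_t$, put $\bar\bM=\av_t\bM_t$ and $\bM_t^\alpha=\bM_t+\alpha\bar\bM$. The ranks $k,r$ are fixed and known. Limits are taken as $\min\{p,q,T\}\to\infty$, with no relation among the three unless one is stated. Constants implied by $\lesssim$ depend only on $k$, $r$, $\alpha$ and the constant $K$ of Section~\ref{sec:theory}.

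Section~\ref{sec:est} defines the estimator, Section~\ref{sec:theory} gives the upper and lower bounds, Section~\ref{sec:cov} treats covariance estimation, and Section~\ref{sec:con} concludes. The theorems are proved in Appendix~\ref{app:A}, using the lemmas of Appendix~\ref{app:B}.

\section{Estimation}\label{sec:est}

\subsection{Model identification}

The loadings are determined only up to an invertible $k\times k$ matrix $\bH$. We therefore compare $\hat\bR_i$ with $\bH^\top\bR_i$, or use the distance $\cD(\hat\bR,\bR)$, the spectral norm of the difference between the orthogonal projections onto the two column spaces.

Put $\bW_{tj}=\bF_t\bC_j$, so that $Y_{t,ij}=\bW_{tj}^\top\bR_i+e_{t,ij}$. The oracle regresses $Y_{t,ij}$ on $\bW_{tj}$ with instrument $\bW^\alpha_{tj}=\bF_t^\alpha\bC_j$; for $\alpha=0$ this is least squares. Its error is
\begin{equation}\label{oracle}
\bxi_i=\bSig^{-1}\bze_i,\qquad \bSig=\av_{t,j}\bW^\alpha_{tj}\bW_{tj}^\top,\qquad \bze_i=\av_{t,j}\bW^\alpha_{tj}e_{t,ij}.
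\end{equation}
We say that an estimator is \emph{oracle equivalent} at row $i$ if
\begin{equation}\label{OE}
\hat\bR_i=\bH^\top(\bR_i+\bxi_i)+o_p\big((qT)^{-1/2}\big),
\end{equation}
where the random matrix $\bH$ is common to all rows and satisfies $\bH\bH^\top-(\bR^\top\bR/p)^{-1}=o_p(1)$.

\subsection{Estimation based on random instruments}

Choose integers $n$ and $G$. Let $I(t)$ be the last quarter $\{s:s>3T/4\}$ of the sample if $t\le T/2$, and the first quarter $\{s:s\le T/4\}$ otherwise.

\smallskip\noindent\emph{Step 1: pilot.} Compute the $\alpha$-PCA estimators of \citet{CF}. That is, $\tilde\bR/\sqrt p$ and $\tilde\bC/\sqrt q$ contain the leading $k$ and $r$ orthonormal eigenvectors of
\[
\hat\bM_R=(pq)^{-1}\av_t\bY_t^\alpha\bY_t^\top\quad\text{and}\quad\hat\bM_C=(pq)^{-1}\av_t(\bY_t^\alpha)^\top\bY_t ,
\]
and $\tilde\bF_t=\tilde\bR^\top\bY_t\tilde\bC/(pq)$.

\smallskip\noindent\emph{Step 2: patches.} Independently of each other and of the data, draw uniformly random sets $A_0,\dots,A_G$ of $n$ rows and $B_1,\dots,B_G$ of $n$ columns. We call $A_g\times B_g$ the $g$th \emph{patch}. For $0\le g\le G$ put
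\[
\bX^g_{tj}=\av_{l\in A_g}\tilde\bR_lY_{t,lj}.
\]

\noindent\emph{Step 3: instruments.} For $1\le g\le G$ put
\[
\hat\bF^g_t=\av_{h\in B_g}(\bX^g_{th})^\alpha\,\tilde\bC_h^\top,\qquad
\hat\bC^g_{tj}=\Big(\sum_{s\in I(t)}\tilde\bF_s^\top\tilde\bF_s\Big)^{-1}\sum_{s\in I(t)}\tilde\bF_s^\top\bX^g_{sj},
\]
and $\bZ^g_{tj}=\hat\bF^g_t\hat\bC^g_{tj}\,1\{j\notin B_g\}$.

\smallskip\noindent\emph{Step 4: median.} Regress each row of the data on $\bX^0$ with instrument $\bZ^g$:
\[
\hat\bR^g_i=\bD_g^{-1}\av_{t,j}\bZ^g_{tj}Y_{t,ij},\qquad \bD_g=\av_{t,j}\bZ^g_{tj}(\bX^0_{tj})^\top .
\]
The MIV estimator $\hat\bR_i$ is the coordinatewise median of $\hat\bR_i^1,\dots,\hat\bR_i^G$.

\smallskip
Inverses of singular matrices are set to zero. Steps 2--4 take $O(GpqT)$ operations.

\begin{remark}
Apart from the pilot weights, the instrument for $e_{t,ij}$ uses only other columns at time $t$ and column $j$ at distant times. A small patch is unlikely to contain a cell strongly correlated with row $i$, and the median discards the few patches that do. The common regressor $\bX^0$ puts all $G$ estimates in the same coordinates. The pilot uses all the data, but the proof needs only its consistency and a moment bound.
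\end{remark}

\section{Theoretical Properties}\label{sec:theory}

Throughout, $K$ is a fixed constant. We abbreviate triples $(t,i,j)$ by $a,b,c$, and write $\gamma_{ab}=\Cov(e_a,e_b)$.

\begin{assumption}\label{A1}
\textbf{Loading matrices.} The matrices $\bR$ and $\bC$ are nonrandom, with rows of norm at most $K$. The eigenvalues of $\bOm_R=\bR^\top\bR/p$ and $\bOm_C=\bC^\top\bC/q$ are at least $1/K$.
\end{assumption}

\begin{assumption}\label{A2}
\textbf{Factors.} The factors are independent of the noise, and $\EE\|\bF_t\|^4\le K$. With probability tending to one, the symmetric matrices
\[
\av_t\bF_t^\alpha\bF_t^\top,\qquad \av_t(\bF_t^\alpha)^\top\bF_t,\qquad \av_{s\in I}\bF_s\bF_s^\top,\qquad \av_{s\in I}\bF_s^\top\bF_s
\]
have eigenvalues at least $1/K$, for $I$ equal to the first and to the last quarter of the sample.
\end{assumption}

\begin{assumption}\label{A3}
\textbf{Weak dependence of the noise.} The noise has mean zero and finite sixth moments, and its joint cumulants satisfy
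\[
\max_{a_1}\sum_{a_2,\dots,a_\nu}|\kappa(e_{a_1},\dots,e_{a_\nu})|\le K,\qquad \nu=2,\dots,6 .
\]
\end{assumption}

Assumption~\ref{A3} holds for Gaussian noise with absolutely summable covariances. It also holds for linear transforms of independent centered variables with bounded sixth moments, if the coefficient matrix has bounded absolute row and column sums. These assumptions and those of \citet{CF} and \citet{YHKZ} are not nested. Those papers allow some dependence between factors and noise, and combine eighth moments with fourth-order dependence conditions. We do not need their distinct eigenvalues or mixing factors.

To measure how row $i$ is correlated with the rest of the data, define
\[
d_{1,i}(l,h)=\frac1T\sum_t\sum_{j\ne h}|\Cov(e_{t,ij},e_{t,lh})|,\qquad
d_{2,i}(l)=\frac1{qT}\sum_j\sum_{\substack{t,s\\|t-s|\ge T/4}}|\Cov(e_{t,ij},e_{s,lj})| .
\]

\begin{assumption}\label{A4}
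\textbf{Cross-row correlation.} For each row $i$ there is a set $\cE_i$ of at most $\epsilon pq$ cells such that
\[
\frac1{pq}\sum_{(l,h)\notin\cE_i}d_{1,i}(l,h)\le\rho_1,\qquad
\frac1{pq}\sum_{(l,h)\notin\cE_i}d_{2,i}(l)\le\rho_2 .
\]
Here $\epsilon\to0$ and $0\le\rho_1,\rho_2\le K/p$.
\end{assumption}

Assumption~\ref{A4} only introduces parameters: by Assumption~\ref{A3}, it always holds with $\epsilon=0$ and $\rho_1=\rho_2=K/p$. The tuning constants are required to satisfy
\begin{equation}\label{tune}
n\to\infty,\qquad n=o(\min\{p,q\}),\qquad \epsilon n^3\to0,\qquad G/\log p\to\infty .
\end{equation}
Such a choice exists whenever $\epsilon\to0$. Recall $\beta$ from \eqref{beta}, and set $\bH=(\av_{l\in A_0}\tilde\bR_l\bR_l^\top)^{-1}$.

\begin{theorem}\label{T1}
Under Assumptions \ref{A1}--\ref{A4} and \eqref{tune}, we have $\bH\bH^\top-\bOm_R^{-1}=o_p(1)$. The remainders $\bDel_i=\hat\bR_i-\bH^\top(\bR_i+\bxi_i)$ satisfy, for any given row $i$,
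\[
\|\bDel_i\|+\rms_{l\le p}\|\bDel_l\|=O_p(\beta)+o_p\big((qT)^{-1/2}\big).
\]
Consequently $\|\hat\bR_i-\bH^\top\bR_i\|$, $p^{-1/2}\|\hat\bR-\bR\bH\|_F$ and $\cD(\hat\bR,\bR)$ are all $O_p((qT)^{-1/2}+\beta)$. If $\sqrt{qT}\beta\to0$, then \eqref{OE} holds.
\end{theorem}

For a limit law we need the oracle itself to be asymptotically normal. Let $\bPhi_i=qT\Var(\bze_i\mid\bF_1,\dots,\bF_T)$, and let $\amix(u)$ be the strong mixing coefficient of $\{\bE_t\}$ at lag $u$.

\begin{assumption}\label{A5}
\textbf{Mixing.} We have $\amix(u)\le K/u$ for $u\ge1$, and $\lambda_{\min}(\bPhi_i)\ge1/K$ with probability tending to one.
\end{assumption}

The first condition follows from the summability of mixing coefficients assumed by \citet{CF}.

\begin{theorem}\label{T2}
Under Assumptions \ref{A1}--\ref{A5} and \eqref{tune}, if $\sqrt{qT}\beta\to0$, then
\[
\sqrt{qT}\;\bPhi_i^{-1/2}\bSig(\bH^\top)^{-1}\big(\hat\bR_i-\bH^\top\bR_i\big)\ \xrightarrow{\ d\ }\ \mathcal N(\mathbf 0,\bI_k).
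\]
\end{theorem}

\begin{remark}
In our notation, the leading term in Theorem 2 of \citet{CF} is $\bH_R^\top\bxi_i$, where $\bH_R$ is their rotation matrix. Both $\bR\bH$ and $\bR\bH_R$ are within $o_p(\sqrt p)$ of $\tilde\bR$, so $\bH-\bH_R=o_p(1)$. Thus MIV has, for each $\alpha$, the same limit law as $\alpha$-PCA, and the wider range costs nothing in asymptotic variance.
\end{remark}

We now show that Theorem~\ref{T1} cannot be improved. Let $\cP=\cP(\epsilon,\rho_1,\rho_2)$ be the class of models satisfying Assumptions \ref{A1}--\ref{A4}, with the probability in Assumption~\ref{A2} at least $1-T^{-1/2}$. Theorem~\ref{T1} holds along every sequence of models in $\cP$, and hence uniformly over $\cP$.

\begin{theorem}\label{T3}
Let $K$ be sufficiently large in terms of $k$ and $r$. The following hold for all $\epsilon\ge0$ and $0\le\rho_1,\rho_2\le K/p$, with randomized estimators allowed.
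\begin{enumerate}
\item[(i)] There is $c_0>0$, depending only on $k,r,K$, such that for all large $p,q,T$,
\[
\inf_{\hat\bR}\ \sup_{\cP}\ \PP\Big\{\cD(\hat\bR,\bR)\ge c_0\Big(\frac1{\sqrt{qT}}+\frac{\rho_1}q+\frac{\rho_2}T\Big)\Big\}\ge\frac13 .
\]
\item[(ii)] If $\sqrt{qT}\beta\not\to0$, then no estimator satisfies \eqref{OE} at rows $1$ and $k+1$ along every sequence of models in $\cP$.
\end{enumerate}
With $\rho_2$ set to zero, both statements remain true when $\cP$ is restricted to Gaussian models that are independent and identically distributed over time.
\end{theorem}

The Gaussian models in the proof satisfy Assumptions 1--6 of \citet{CF}. The models for the term $\rho_2/T$ have bounded loadings, nonrandom factors, and non-Gaussian noise with independent columns.

\begin{corollary}\label{cor}
Consider the following subclasses of $\cP(0,K/p,K/p)$, with $K$ large, $\tau>0$ fixed and $m_p=o(p)$.
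\begin{enumerate}
\item[(a)] The whole class.
\item[(b)] For every entry $a$ and every $u\ge1$, the sum of $|\gamma_{ab}|$ over the entries $b$ at time lag at least $u$ from $a$ is at most $Ku^{-\tau}$.
\item[(c)] $\amix(u)\le Ke^{-u/K}$ for $u\ge 1$, and $\log q=o(T)$.
\item[(d)] As in (c), and there is a graph on the cells, with degrees at most $m_p$, such that distinct non-adjacent cells are uncorrelated at each time.
\item[(e)] Each row of the noise is uncorrelated, at all lags, with all but $m_p$ rows.
\end{enumerate}
The minimax rates and the exact ranges of oracle equivalence are those in Table~\ref{tab}. MIV attains them if $n$ grows slowly enough, without knowledge of the graph in (d) or the rows in (e).
\end{corollary}

\begin{remark}\label{rem:mean}
\emph{First moments can change the rate.} The lower bound $\rho_1/q$ uses centered factors. Suppose instead that $\lambda_{\min}(\bar\bF\bar\bF^\top)\ge1/K$ with probability tending to one. Replace $\bM_t^\alpha$ by $\bar\bM$ in Step 3 and in \eqref{oracle}, which corresponds to $\alpha=\infty$, and leave the pilot unchanged. Then Theorems \ref{T1} and \ref{T2} hold with $\beta=\rho_2/T$. The proof is the same with $\pi_{tt'}=1/T$ in Appendix~\ref{app:A}, because $d_{1,i}$ enters only through the term $1\{t=t'\}$ of $\pi_{tt'}$.
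\end{remark}

\section{Estimating Covariance Matrices}\label{sec:cov}

The approximate covariance of $\sqrt{qT}(\hat\bR_i-\bH^\top\bR_i)$ is $\bSig_{R_i}=\bH^\top\bSig^{-1}\bPhi_i\bSig^{-1}\bH$. Split time into consecutive blocks $J_1,\dots,J_L$ whose lengths differ by at most one, where $L\to\infty$ and $L=o(\sqrt T)$. Using the first patch, set
\[
\hat\bs_m=\frac1{\sqrt{qT}}\sum_{t\in J_m}\sum_j\bZ^1_{tj}\big(Y_{t,ij}-(\bX^0_{tj})^\top\hat\bR_i\big),\qquad
\hat\bSig_{R_i}=\bD_1^{-1}\Big(\sum_{m=1}^L\hat\bs_m\hat\bs_m^\top\Big)(\bD_1^\top)^{-1}.
\]

\begin{theorem}\label{T4}
Under the conditions of Theorem~\ref{T2}, $\hat\bSig_{R_i}-\bSig_{R_i}=o_p(1)$, and
\[
qT\,(\hat\bR_i-\bH^\top\bR_i)^\top\hat\bSig_{R_i}^{-1}(\hat\bR_i-\bH^\top\bR_i)\ \xrightarrow{\ d\ }\ \chi^2_k .
\]
\end{theorem}

\section{Conclusion}\label{sec:con}

For strong factors of fixed rank, the cost of not knowing the factors and column loadings is exactly of order $\rho_1/q+\rho_2/T$. A small fraction of large noise correlations costs nothing, even when their locations are unknown, while many small correlations can make the loadings unidentifiable at that scale.

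The optimality statements concern the classes defined above. Further structure, such as a dense but separable covariance, may permit faster rates. We have not determined the exact power of $T$ when only a polynomial mixing rate is given in place of the covariance condition (b). Weak factors and the finite-sample choice of $n$ are also left open.

\appendix
\section{Proofs of the Theorems}\label{app:A}

\subsection{Conventions for the upper bounds}

By absorbing $\bOm_R^{1/2}$ and $\bOm_C^{1/2}$ into $\bF_t$ and enlarging $K$, we may assume $\bOm_R=\bI_k$ and $\bOm_C=\bI_r$. This leaves $\bH^\top\bR_i$ and $\bH^\top\bxi_i$ unchanged, and gives $\bSig=\av_t\bF^\alpha_t\bF_t^\top$. Put
\[
S_{t,ij}=\bR_i^\top\bF_t\bC_j,\qquad f_t=1+\|\bF_t\|+\|\bar\bF\|,\qquad \phi=\rms_tf_t,\qquad \pi_{tt'}=1\{t=t'\}+\alpha/T .
\]
Then $\bM_t^\alpha=\sum_{t'}\pi_{tt'}\bM_{t'}$ and $\sum_{t'}|\pi_{tt'}|\lesssim1$. Also $|S_{t,ij}|+|S^\alpha_{t,ij}|\lesssim f_t$ and $\EE f_t^4\lesssim1$. We work on the event in Assumption~\ref{A2}, which depends only on the factors.

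We write $\EE_*$ for expectation given the sets $A_g,B_g$, which we call the draws. The symbols $\Lambda$ and $\lambda$ denote nonnegative variables that are $O_p(1)$ and $o_p(1)$ respectively, may change from line to line, and are \emph{the same for all rows and patches}.

Lemma~\ref{L2} shows that the pilots converge after orthogonal rotations. Rotating the pilots multiplies $\bX^g$, $\bZ^g$, $\hat\bR_i^g$ and $\bH^\top$ by a common orthogonal matrix, which preserves all the norms bounded below. In bounding them we therefore take these rotations to be identities.

Given nonrandom multipliers $\sigma_t\in[-1,1]$, define
\[
\bU_i^g=\av_{t,j}\sigma_t\bZ^g_{tj}e_{t,ij},\qquad
\bze_i^\sigma=\av_{t,j}\sigma_t\bW^\alpha_{tj}e_{t,ij},\qquad
\bV^g=\av_{i'\in A_0}\bU^g_{i'}\tilde\bR_{i'}^\top .
\]
Except in the proof of Theorem~\ref{T4} and in Lemma~\ref{L4}, $\sigma_t=1$. Finally, put
\[
\beta_i(g)=\av_{(l,h)\in A_g\times B_g}\Big(\frac{d_{1,i}(l,h)}q+\frac{d_{2,i}(l)}T\Big),\qquad \beta_0(g)=\av_{i'\in A_0}\beta_{i'}(g).
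\]

\subsection{Proof of Theorem \ref{T1}}

Lemma~\ref{L3} defines \emph{typical} patches, on which $\bZ^g$ is close to $\bW^\alpha$ in mean square. It gives $\bH-\bI=o_p(1)$, and $\|\bD_g-\bSig\|\le\lambda$ for typical $g$. Since $\bX^0_{tj}=\bH^{-1}\bW_{tj}+\av_{i'\in A_0}\tilde\bR_{i'}e_{t,i'j}$, we have
\begin{equation}\label{resid}
Y_{t,ij}-(\bX^0_{tj})^\top\bH^\top\bR_i=e_{t,ij}-\av_{i'\in A_0}e_{t,i'j}\tilde\bR_{i'}^\top\bH^\top\bR_i .
\end{equation}
Hence $\hat\bR_i^g-\bH^\top\bR_i=\bD_g^{-1}(\bU_i^g-\bV^g\bH^\top\bR_i)$. By Lemma~\ref{L4}, with probability tending to one, for all $i$ and all typical $g$,
\begin{equation}\label{onepatch}
\|\hat\bR^g_i-\bH^\top(\bR_i+\bxi_i)\|\le\lambda\big(P_i^g+P_0^g+\|\bze_i\|\big)+\Lambda\big(Q_i^g+Q_0^g\big),
\end{equation}
where the variables $P$ and $Q$ obey the moment bounds \eqref{moments}.

A patch contains any given cell with probability $n^2/(pq)$. It therefore meets $\cE_i$ with probability at most $\epsilon n^2$, and the expectation of $\beta_i(g)1\{\text{the patch misses }\cE_i\}$ is at most $\beta$. The same argument applies to $\beta_0(g)$ and $\bigcup_{i'\in A_0}\cE_{i'}$. By Markov's inequality, for every $M>0$,
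\begin{equation}\label{clean}
\PP\big\{\max(\beta_i(g),\beta_0(g))>M\beta\mid A_0\big\}\le\epsilon n^2(n+1)+2/M .
\end{equation}
Call $g$ \emph{clean for $i$} if this maximum is at most $40\beta$. The failure probability is eventually at most $1/16$, and the patches are independent given $A_0$. By Hoeffding's inequality, outside an event of probability $pe^{-G/128}\to0$, at least $7G/8$ patches are clean for each row $i$. The expected fraction of atypical patches tends to zero. So, with probability tending to one, every row has at least $3G/4$ patches that are both typical and clean for it.

In each coordinate, at least $G/2$ of the patch estimates are as far from $\bH^\top(\bR_i+\bxi_i)$ as their median is. At least $G/4$ of these are typical and clean for $i$. Summing \eqref{onepatch} over such patches gives, for all $i$,
\[
\|\bDel_i\|\le\lambda\av_g\big(P_i^g+P_0^g+\|\bze_i\|\big)
+\Lambda\av_g\big(Q_i^g1\{\beta_i(g)\le40\beta\}+Q_0^g1\{\beta_0(g)\le40\beta\}\big).
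\]
By Minkowski's inequality, \eqref{moments} and Lemma~\ref{L1}, the averages involving $P_i^g$ and $\bze_i$ have $L^2$ norm $\lesssim(qT)^{-1/2}$, and the one involving $Q_i^g$ has $L^2$ norm $\lesssim\beta$, uniformly in $i$. The averages involving $P_0^g$ and $Q_0^g$ do not depend on $i$ and obey the same bounds in $L^1$. This proves the bound both for one row and in root mean square.

The remaining claims follow from $\EE\|\bze_i\|^2\lesssim(qT)^{-1}$ and $\cD(\hat\bR,\bR)\le\|\hat\bR-\bR\bH\|\,\|(\hat\bR^\top\hat\bR)^{-1/2}\|$, since $\hat\bR^\top\hat\bR/p-\bI=o_p(1)$. \qed

\subsection{Proof of Theorem \ref{T2}}

By Theorem~\ref{T1} it suffices to show that $\sqrt{qT}\bPhi_i^{-1/2}\bze_i$ is asymptotically standard normal. All moments in this proof are conditional on the factors. With the blocks of Section~\ref{sec:cov}, put
\[
\bs_m=(qT)^{-1/2}\sum_{t\in J_m}\sum_j\bW^\alpha_{tj}e_{t,ij},\qquad \mu_m=T^{-1}\sum_{t\in J_m}f_t^2 .
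\]
Then $\sum_m\mu_m=\phi^2$ and $\max_m\mu_m\le(2L^{-1}\av_tf_t^4)^{1/2}=o_p(1)$, so $\sum_m\mu_m^2=o_p(1)$.

Let $\bs_m'$ be $\bs_m$ with the last $\ell=\lceil\sqrt T\rceil$ times of $J_m$ omitted. A fraction $L\ell/T\to0$ of all times is omitted. By Lemma~\ref{L1}, both $\EE\|\sum_m(\bs_m-\bs_m')\|^2$ and $\sum_m\EE\|\bs_m-\bs'_m\|^2$ are $o_p(1)$. The same lemma gives $\EE\|\bs'_m\|^4\lesssim\mu_m^2$ and $\EE\|\sum_{m'>m}\bs'_{m'}\|^4\lesssim\phi^4$.

Davydov's inequality \citep{Dav} bounds the covariance of two variables separated by lag $\ell$ by a constant times $\amix(\ell)^{1/2}$ times the product of their $L^4$ norms. Thus
\[
\Big\|\Var\sum_m\bs_m'-\sum_m\Var\bs_m'\Big\|\lesssim\amix(\ell)^{1/2}\phi\sum_m\mu_m^{1/2}\le\phi^2(KL/\ell)^{1/2}=o_p(1).
\]
It follows that
\begin{equation}\label{blockvar}
\sum_m\Var\bs_m'=\bPhi_i+o_p(1),\qquad \sum_m\Var\bs_m=\bPhi_i+o_p(1).
\end{equation}
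By the inequality of \citet{VR}, the characteristic function of $\sum_m\bs_m'$ differs from the product of those of the $\bs'_m$ by at most $16L\amix(\ell)\to0$. Lyapunov's theorem applies to independent copies of the $\bs_m'$, because $\sum_m\mu_m^2=o_p(1)$ and $\lambda_{\min}(\bPhi_i)\ge1/K$. The conditional characteristic function of $\sqrt{qT}\bPhi_i^{-1/2}\bze_i$ therefore converges in probability to the standard normal one. Taking expectations finishes the proof. \qed

\subsection{Proof of Theorem \ref{T3}}

Let $\bu_1,\bu_2,\dots$ be the coordinate vectors. Define $\bR^0$ by $\bR^0_i=v\bu_v$ when $i\equiv v\pmod k$, $1\le v\le k$, and define $\bC^0$ in the same way with $r$ in place of $k$. Group the rows $1,k+1,2k+1,\dots$ into $M=\lfloor p/(2k)\rfloor$ consecutive pairs. For $z\in\{-1,1\}^M$, let $\bP^z$ be the $p\times k$ matrix with entries $(z_m,-z_m)$ in the first column of the $m$th pair and zeros elsewhere. Write $\bP$ for $\bP^{(1,\dots,1)}$.

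For $0\le\delta\le1/2$, the matrices $\bR^0+\delta\bP^z$ satisfy Assumption~\ref{A1}. They have orthogonal columns and differ only in the first, so the distance $\cD$ between two of them is the sine of the angle between their first columns. In particular, $\bR^1=\bR^0+\delta\bP$ satisfies $\cD(\bR^0,\bR^1)\gtrsim\delta$. All models below have $\cE_i=\emptyset$.

\medskip\noindent\emph{The term $(qT)^{-1/2}$.}
Take $\bC=\bC^0$, and let all entries of the factors and the noise be independent standard normal. Then $d_{1,i}=d_{2,i}=0$, and Chebyshev's inequality gives Assumption~\ref{A2} with failure probability $O(1/T)$. By the Varshamov--Gilbert bound, there are at least $2^{M/8}$ sign vectors at pairwise Hamming distance at least $M/8$. The corresponding matrices $\bR^0+\delta\bP^z$ are at pairwise distance $\gtrsim\delta$. The Kullback--Leibler divergence between two of these models is $\lesssim\delta^2pqT$, even if the factors are observed. With $\delta$ a small multiple of $(qT)^{-1/2}$, Fano's lemma \citep[Chapter 2]{Tsy} shows that every estimator has error $\gtrsim\delta$ with probability at least $1/3$ in one of them.

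\medskip\noindent\emph{The term $\rho_1/q$.}
Keep these factors and $\bC=\bC^0$. Model 0 has loadings $\bR^0$ and standard normal noise. Model 1 has loadings $\bR^1$ and serially independent Gaussian noise with
\[
\Var(\operatorname{vec}\bE_t)=\bI+\bC\bC^\top\otimes\big(\bR^0\bR^{0\top}-\bR^1\bR^{1\top}\big).
\]
The entries of the Kronecker product are at most $c_1\delta$ in absolute value, where $c_1=c_1(k,r)\ge1$. Take $\delta=\rho_1/(2Kc_1q)$. Its absolute row sums are then at most $1/2$, so the covariance is positive definite and Assumption~\ref{A3} holds. Moreover $d_{1,i}\le c_1\delta q\le\rho_1$ and $d_{2,i}=0$. Both models thus belong to $\cP$. In both, the vectors $\operatorname{vec}\bY_t$ are independent with law $\mathcal N(\mathbf 0,\bC\bC^\top\otimes\bR^0\bR^{0\top}+\bI)$.

\medskip\noindent\emph{The term $\rho_2/T$.}
Assume $\rho_2>0$. For an integer $N\ge pT$, let $U$ be uniform on $(0,1)$, and let $X$ given $U$ be binomial with parameters $N$ and $U$. Put $y=2U-1$, $y'=2X/N-1$ and $\delta=2/(N+2)$. The law of $U$ given $X$ is ${\rm Beta}(X+1,N-X+1)$, so
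\begin{equation}\label{regress}
\EE(y'\mid y)=y,\qquad \EE(y\mid y')=(1-\delta)y' .
\end{equation}
By Lemma~\ref{L5}, the cumulants of order $\nu=2,\dots,6$ of both conditional laws are $\lesssim N^{1-\nu}$.

Let $\bF_t$ cycle through the $2kr$ matrices $\pm\bu_v\bu_{v'}^\top$, which satisfies Assumption~\ref{A2} for large $T$. Let $(\bc_j,\bc_j')$, $j\le q$, be pairs of $r$-vectors whose coordinate pairs are independent copies of $(y,y')$. With independent standard normal vectors $\boldsymbol\varepsilon_{tj}$, define the $j$th column of $\bY_t$ by either of the equal expressions
\begin{align}
&\bR^0\bF_t\bc_j+\big[(\bR^0+\bP)\bF_t(\bc_j'-\bc_j)+\boldsymbol\varepsilon_{tj}\big]\label{rep0}\\
={}&\bR^1\bF_t\bc_j'+\big[\bP\bF_t\big((1-\delta)\bc_j'-\bc_j\big)+\boldsymbol\varepsilon_{tj}\big].\label{rep1}
\end{align}
Given all the $\bc_j$, \eqref{rep0} is a model \eqref{model} with loadings $\bR^0$ and $\bC_j=\bc_j$. Given all the $\bc'_j$, \eqref{rep1} is such a model with loadings $\bR^1$ and $\bC_j=\bc_j'$.

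In both cases the bracketed noise is centered by \eqref{regress}, and its columns are independent, so $d_{1,i}=0$. Apart from the contribution of $\boldsymbol\varepsilon$, the sums in Assumption~\ref{A3} are $\lesssim(pT/N)^{\nu-1}\le1$, with constants depending only on $k,r$. Take $N=\lceil c_2T/\rho_2\rceil$ with $c_2\ge K$, so that $N\ge pT$. If $c_2$ is large, the sum for $\nu=2$, again without $\boldsymbol\varepsilon$, is at most $p\rho_2$, which gives Assumption~\ref{A4}. The rows of $\bC$ are bounded, and $\bC^\top\bC/q\to\bI/3$ in probability.

Conditioning on $\lambda_{\min}(\bC^\top\bC/q)\ge1/4$ gives two priors on $\cP$, one with $\bR=\bR^0$ and one with $\bR=\bR^1$. Their marginal laws for the data are at total variation distance $o(1)$, and $\delta\asymp\rho_2/T$.

\medskip\noindent\emph{Proof of (i).}
In each of the last two constructions, the events $\{\cD(\hat\bR,\bR^v)<\cD(\bR^0,\bR^1)/2\}$, $v=0,1$, are disjoint. As the two laws of the data differ by $o(1)$, one of these events has probability at most $1/2+o(1)$ under its own prior. Choosing the construction for the largest of the three terms proves (i).

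\medskip\noindent\emph{Proof of (ii).}
Pass to a subsequence along which $\sqrt{qT}\delta$ is bounded away from zero in one of the last two constructions. There $\bR_{k+1}=\vartheta\bR_1$, where $\vartheta$ equals $\vartheta_0=1$ for $\bR^0$ and $\vartheta_1=(1-\delta)/(1+\delta)$ for $\bR^1$. Suppose that \eqref{OE} holds at both rows along every sequence, and hence uniformly over $\cP$. The statistic $\hat\vartheta=\hat\bR_1^\top\hat\bR_{k+1}/\|\hat\bR_1\|^2$ then satisfies, under either prior,
\[
\sqrt{qT}(\hat\vartheta-\vartheta)=\sqrt{qT}\,\frac{\bR_1^\top\bOm_R^{-1}(\bxi_{k+1}-\vartheta\bxi_1)}{\bR_1^\top\bOm_R^{-1}\bR_1}+o_p(1).
\]
Multiplied by the indicator of the event in Assumption~\ref{A2}, the leading term has mean zero and bounded variance. Along a further subsequence, $\sqrt{qT}(\hat\vartheta-\vartheta_v)$ therefore converges under prior $v$ to a law with mean zero, for $v=0,1$. The two laws of $\hat\vartheta$ differ by $o(1)$ in total variation, so $\sqrt{qT}(\vartheta_0-\vartheta_1)\to0$. This is a contradiction.

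The last assertion of the theorem holds because only the first two constructions are needed when $\rho_2=0$. \qed

\subsection{Proof of Corollary \ref{cor}}

In (a)--(c) take $\epsilon=0$ and $\rho_1=K/p$. In (a) take $\rho_2=K/p$. In (b) we may take $\rho_2\le K(T/4)^{-\tau}/p$. In (c), Davydov's inequality gives $d_{2,i}\lesssim e^{-T/(8K)}$, so we may choose $\rho_2$ with $\sqrt{qT}\rho_2/T\to0$.

In (d), let $\cE_i$ consist of the cells adjacent to a cell of row $i$. Then $\epsilon=m_p/p$ and $\rho_1=0$, with $\rho_2$ as in (c). In (e), let $\cE_i$ consist of the rows correlated with row $i$. Then $\epsilon=m_p/p$ and $\rho_1=\rho_2=0$. Theorem~\ref{T1} now gives all the upper bounds.

For the lower bounds, the first construction in Theorem~\ref{T3} belongs to all five classes, and the second belongs to (a)--(c). The third belongs to (a), and to (b) if we take $\rho_2=KT^{-\tau}/p$, since its absolute covariances at nonzero lags sum to at most $p\rho_2$. \qed

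\subsection{Proof of Theorem \ref{T4}}

Let $\bD_{1,m}$ be the part of the sum defining $\bD_1$ that comes from $t\in J_m$. Define $\boldsymbol\delta_m$ by
\[
\hat\bs_m=\bs_m+\boldsymbol\delta_m-\sqrt{qT}\,\bD_{1,m}(\hat\bR_i-\bH^\top\bR_i).
\]
For signs $z_1,\dots,z_L$, take $\sigma_t=z_m$ on $J_m$. By \eqref{resid},
\[
\sum_mz_m\boldsymbol\delta_m=\sqrt{qT}\big(\bU_i^1-\bze_i^\sigma-\bV^1\bH^\top\bR_i\big).
\]
Patch 1 is typical with probability tending to one, and $\beta_i(1)+\beta_0(1)=O_p(\beta)$ by \eqref{clean}. Lemma~\ref{L4} shows that this sum is $o_p(1)$ for every nonrandom choice of signs, and hence for independent uniform signs. Given the $\boldsymbol\delta_m$, the Paley--Zygmund inequality shows that $\|\sum_mz_m\boldsymbol\delta_m\|^2\ge\frac12\sum_m\|\boldsymbol\delta_m\|^2$ with probability at least $1/12$. Thus $\sum_m\|\boldsymbol\delta_m\|^2=o_p(1)$.

By the Cauchy--Schwarz inequality and Lemma~\ref{L3},
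\[
\sum_m\|\bD_{1,m}\|^2\lesssim\big(\max_m\mu_m+o_p(1)\big)\av_{t,j}\|\bX^0_{tj}\|^2=o_p(1).
\]
With Theorem~\ref{T1}, this gives $\sum_m\|\hat\bs_m-\bs_m\|^2=o_p(1)$. By Lemma~\ref{L1} with $\nu=2$, the entries of $\sum_m\bs_m\bs_m^\top$ have conditional variance $\lesssim\sum_m\mu_m^2=o_p(1)$. So \eqref{blockvar} yields $\sum_m\hat\bs_m\hat\bs_m^\top=\bPhi_i+o_p(1)$. Since $\bD_1^{-1}-\bH^\top\bSig^{-1}=o_p(1)$, the first claim follows. The second follows from Theorem~\ref{T2}. \qed

\section{Technical Lemmas}\label{app:B}

Write $\kappa_{abc}=\EE e_ae_be_c$, and define the Wick products $\wick{e_a}=e_a$, $\wick{e_ae_b}=e_ae_b-\gamma_{ab}$ and
\[
\wick{e_ae_be_c}=e_ae_be_c-\gamma_{ab}e_c-\gamma_{ac}e_b-\gamma_{bc}e_a-\kappa_{abc}.
\]

\begin{lemma}\label{L1}
For $\nu\le3$ and any nonrandom coefficients,
\[
\EE\Big(\sum_{a_1,\dots,a_\nu}x_{a_1\dots a_\nu}\wick{e_{a_1}\cdots e_{a_\nu}}\Big)^2\lesssim\sum_{a_1,\dots,a_\nu}x_{a_1\dots a_\nu}^2 .
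\]
Moreover $\EE(\sum_ax_ae_a)^4\lesssim(\sum_ax_a^2)^2$ and $\EE e_a^6\lesssim1$.
\end{lemma}

\begin{proof}
The diagram formula \citep{GS} expresses $\EE[\wick{e_{a_1}\cdots e_{a_\nu}}\ \wick{e_{b_1}\cdots e_{b_\nu}}]$ as a sum of products of joint cumulants. The sum runs over the partitions of the $2\nu$ positions in which every block meets both groups. Fix $a_1,\dots,a_\nu$. Each block then contains a fixed index, so summing the absolute value of its cumulant over its $b$-indices gives at most $K$. The covariance matrix of the Wick products thus has bounded absolute row sums, and hence bounded spectral norm.

The fourth-moment bound follows from the cases $\nu=1,2$. The last bound follows by writing moments in terms of cumulants.
\end{proof}

An \emph{envelope} is a nonnegative function $\omega$ of the noise and the draws with $\EE_*\omega^6\lesssim1$. By Jensen's inequality, one plus the root mean square of $e$, or of $e^\alpha$, over any set of entries determined by the draws is an envelope.

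\begin{lemma}\label{L2}
There are random orthogonal matrices $\bO_R,\bO_C$ such that
\[
\av_l\|\tilde\bR_l-\bO_R^\top\bR_l\|^2+\av_h\|\tilde\bC_h-\bO_C^\top\bC_h\|^2+\av_s\|\tilde\bF_s-\bO_R^\top\bF_s\bO_C\|^2=o_p(1).
\]
With probability tending to one, $\|\tilde\bR_l\|\le\Lambda\omega_l$, $\|\tilde\bC_h\|\le\Lambda\omega'_h$ and $\|\tilde\bF_s\|\lesssim f_s\omega''_s$ for all $l,h,s$, where $\omega_l,\omega_h',\omega_s''$ are envelopes.
\end{lemma}

\begin{proof}
Let $\bE=(\bE_1,\dots,\bE_T)$, a $p\times qT$ matrix. The matrix $\EE\bE\bE^\top$ has absolute row sums at most $KqT$. By Lemma~\ref{L1}, each entry of $\bE\bE^\top$ has variance $\lesssim qT$. Hence
\[
\|\bE\|^2=O_p(qT+p\sqrt{qT})=o_p(pqT),
\]
and so $\|\hat\bM_R-\bR\bSig\bR^\top/p\|=o_p(1)$. The matrix $\bR\bSig\bR^\top/p$ has rank $k$, with nonzero eigenvalues at least $1/K$. The Davis--Kahan theorem gives the claim for $\tilde\bR$, and shows that the $k$th eigenvalue of $\hat\bM_R$ is at least $1/(2K)$ with probability tending to one. The same argument applies to $\tilde\bC$. The claim for $\tilde\bF_s$ follows because
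\[
\av_s\|\tilde\bR^\top\bE_s\tilde\bC/(pq)\|_F^2\le k\|\bE\|^2/(pqT)=o_p(1).
\]

The eigenvector equation and the Cauchy--Schwarz inequality give
\[
\|\tilde\bR_l\|\lesssim\rms_{t,j}(Y_{t,lj})\,\rms_{t,i,j}(Y_{t,ij})\le\Lambda\big(1+\rms_{t,j}e_{t,lj}\big),
\]
and similarly for $\tilde\bC_h$. Finally, $\|\tilde\bF_s\|\le\rms_{i,j}Y_{s,ij}\lesssim f_s(1+\rms_{i,j}e_{s,ij})$.
\end{proof}

From now on $\bO_R$ and $\bO_C$ are identities, as explained in Appendix~\ref{app:A}. Put $\bOm_{A_g}=\av_{l\in A_g}\bR_l\bR_l^\top$ and $\bOm_{B_g}=\av_{h\in B_g}\bC_h\bC_h^\top$.

\begin{lemma}\label{L3}
There is a nonrandom $\eta\to0$ with the following property. Call patch $g$ \emph{typical} if each of
\[
\begin{array}{lll}
\av_{l\in A_g}\|\tilde\bR_l-\bR_l\|^2,\quad&\|\bOm_{A_g}-\bI\|,\quad&\av_{t,j}\|\bX^g_{tj}-\bW_{tj}\|^2,\\[3pt]
\av_{h\in B_g}\|\tilde\bC_h-\bC_h\|^2,\quad&\|\bOm_{B_g}-\bI\|,\quad&\av_{t,j}\|\bZ^g_{tj}-\bW^\alpha_{tj}\|^2
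\end{array}
\]
is at most $\eta$. Then the probability that a given patch is typical tends to one. The quantities in the first line are also $o_p(1)$ for $g=0$.
\end{lemma}

\begin{proof}
The patches are exchangeable, so it suffices to show that each quantity is $o_p(1)$ for one $g$. Given the data, the two in the first column have expectations equal to the full averages in Lemma~\ref{L2}. The two in the second column have second moments $\lesssim1/n$. Next, with averages over $l\in A_g$,
\[
\bX^g_{tj}-\bW_{tj}=(\av_l\tilde\bR_l\bR_l^\top-\bI)\bW_{tj}+\av_l(\tilde\bR_l-\bR_l)e_{t,lj}+\av_l\bR_le_{t,lj}.
\]
The first two terms have mean square $o_p(1)$ over $(t,j)$, by the Cauchy--Schwarz inequality. The third has second moment $\lesssim1/n$ by Lemma~\ref{L1}. This proves the claim for $\bX^g$. It also holds with $j$ restricted to $B_g$, which is uniform and independent of $\bX^g$.

By Lemma~\ref{L2} and the Cauchy--Schwarz inequality, it follows that $\av_t\|\hat\bF_t^g-\bF_t^\alpha\|^2=o_p(1)$, and that $\av_j\|\hat\bC^g_{tj}-\bC_j\|^2=o_p(1)$ on each half of the sample. On each half $\hat\bC^g_{tj}$ does not depend on $t$, so $\hat\bF^g_t\hat\bC^g_{tj}$ is close to $\bW^\alpha_{tj}$ in mean square. Omitting the columns in $B_g$ adds $O(\phi^2n/q)=o_p(1)$.
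\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{L4}
Let $\sigma_t\in[-1,1]$ be nonrandom. With probability tending to one, for all rows $i$ and all typical patches $g$,
\[
\|\bU_i^g-\bze_i^\sigma\|\le\lambda P_i^g+\Lambda Q_i^g,\qquad \|\bV^g\|\le\lambda P_0^g+\Lambda Q_0^g ,
\]
where the nonnegative variables $P$ and $Q$ are defined for all patches and satisfy
\begin{equation}\label{moments}
\EE_*(P_i^g)^2\lesssim\frac1{qT},\qquad \EE_*(Q_i^g)^2\lesssim\beta_i(g)^2,\qquad \EE_*P_0^g\lesssim\frac1{\sqrt{qT}},\qquad \EE_*Q_0^g\lesssim\beta_0(g).
\end{equation}
\end{lemma}

\begin{proof}
We treat the two halves of the sample separately. Fix a half $\cT$, let $I$ be the value of $I(t)$ on it, and write $A,B$ for $A_g,B_g$. Put $\bGam=\av_{s\in I}\bF_s^\top\bF_s$ and $\tilde\bGam=\av_{s\in I}\tilde\bF_s^\top\tilde\bF_s$. For $x=(l,l',h,s)\in A\times A\times B\times I$, define
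\[
\bw_x=\tilde\bR_l\,\tilde\bC_h^\top\tilde\bGam^{-1}\tilde\bF_s^\top\tilde\bR_{l'},\qquad
\bw_x^*=\bR_l\,\bC_h^\top\bGam^{-1}\bF_s^\top\bR_{l'} .
\]
These weights are products over separate indices, so Lemma~\ref{L2} gives $\rms_x\|\bw_x-\bw_x^*\|\le\lambda$ on typical patches. The contribution of $\cT$ to $\bU_i^g$ is $\av_x\bw_x\Theta_x$, where
\[
\Theta_x=\frac1{qT}\sum_{t\in\cT}\sum_{j\notin B}\sum_{t'=1}^T\sigma_t\pi_{tt'}\,e_aY_bY_c,\qquad a=(t,i,j),\quad b=(t',l,h),\quad c=(s,l',j).
\]
Split $\Theta_x=\Theta_x^0+\Theta_x^1+\Theta_x^2$ according to the three brackets in
\[
e_aY_bY_c=[e_aS_bS_c]+\big[\wick{e_ae_b}\,S_c+\wick{e_ae_c}\,S_b+\wick{e_ae_be_c}+\gamma_{bc}e_a+\kappa_{abc}\big]+[\gamma_{ab}Y_c+\gamma_{ac}Y_b].
\]
Let $\|\cdot\|_\circ$ be the $L^2$ norm given the factors and the draws. Lemma~\ref{L1} gives $\|\Theta^0_x\|_\circ\lesssim\phi f_s/\sqrt{qT}$.

\smallskip\noindent\emph{Step 1: the middle bracket.}
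Fix $l,l'$, and let the arrays $(u_h)_{h\in B}$ and $(v_s)_{s\in I}$ depend only on the factors and the draws. We claim that
\begin{equation}\label{mid}
\Big\|\sum_{h,s}u_hv_s\Theta_x^1\Big\|_\circ\lesssim\frac{\phi}{\sqrt{qT}}\Big(\|u\|_2\sum_s|v_s|f_s+\|u\|_1\|v\|_2\Big).
\end{equation}
Multiply the sum by $qT$ and apply Lemma~\ref{L1} to each term. For the three Wick products, the sums of squared coefficients are at most a constant times
\[
qT\|u\|_2^2\Big(\sum_s|v_s|f_s\Big)^2,\qquad qT\phi^2\|u\|_1^2\|v\|_2^2,\qquad qT\|u\|_2^2\|v\|_2^2 ,
\]
respectively. In the fourth term, the coefficient of each $e_a$ is $\lesssim\|u\|_\infty\|v\|_1$, because $\sum_{t',h}|\gamma_{bc}|\le K$ for fixed $c$.

The fifth term is nonrandom given the factors and the draws. Summing first over $(t,t',h)$ with $c$ fixed bounds it by a constant times $q\|u\|_\infty\|v\|_1$. Summing first over $(t,j,s)$ with $b$ fixed bounds it by a constant times $T\|u\|_1\|v\|_\infty$. The geometric mean of these bounds is at most $\sqrt{qT}(\|u\|_\infty\|v\|_1+\|u\|_1\|v\|_\infty)$. This proves \eqref{mid}.

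\smallskip\noindent\emph{Step 2: the fluctuations.}
Let $\bze_{i,\cT}^\sigma$ be the contribution of $\cT$ to $\bze_i^\sigma$. Then
\[
\av_x\bw_x(\Theta^0_x+\Theta^1_x)-\bze^\sigma_{i,\cT}
=\av_x(\bw_x-\bw_x^*)(\Theta_x^0+\Theta_x^1)+\av_x\bw_x^*\Theta_x^1+\big(\av_x\bw_x^*\Theta^0_x-\bze^\sigma_{i,\cT}\big).
\]

On typical patches the first term has norm at most $\lambda\rms_x(\Theta^0_x+\Theta^1_x)$, by the Cauchy--Schwarz inequality. This step allows any dependence of $\bw_x$ on the data. Taking coordinate vectors in \eqref{mid} gives $\|\Theta^1_x\|_\circ\lesssim\phi f_s/\sqrt{qT}$. Hence $\|\rms_x(\Theta^0_x+\Theta^1_x)\|_\circ\lesssim\phi^2/\sqrt{qT}$.

For the second term, fix $l,l'$ and apply \eqref{mid} with $u_h$ a coordinate of $\bC_h/n$ and $v_s$ the same coordinate of $\bGam^{-1}\bF_s^\top\bR_{l'}/|I|$. Summing over the $r$ coordinates and averaging over $l,l'$ gives
\[
\|\av_x\bw^*_x\Theta^1_x\|_\circ\lesssim\phi^3(n^{-1/2}+T^{-1/2})/\sqrt{qT}.
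\]

The third term equals $(qT)^{-1}\sum_{t\in\cT}\sum_j\sigma_t(\bZ^*_{tj}-\bW^\alpha_{tj})e_{t,ij}$, where
\[
\bZ^*_{tj}=\bOm_A\bF_t^\alpha\bOm_B\bGam^{-1}\big(\av_{s\in I}\bF_s^\top\bOm_A\bF_s\big)\bC_j\,1\{j\notin B\}.
\]
Multiply it by the indicator that $\|\bOm_A-\bI\|\le\eta$ and $\|\bOm_B-\bI\|\le\eta$. This indicator depends only on the draws and equals one on typical patches. By Lemma~\ref{L1}, the product has $\|\cdot\|_\circ$ norm $\lesssim\phi^3(\eta+\sqrt{n/q})/\sqrt{qT}$.

After taking the powers of $\phi$ and the vanishing factors into $\lambda$, each of the three terms is bounded by $\lambda P$ with $\EE_*P^2\lesssim(qT)^{-1}$.

\smallskip\noindent\emph{Step 3: the bias.}
Averaging over the indices that do not appear in the covariances gives
\[
\av_x\bw_x\Theta_x^2=\frac1{qT}\sum_{t\in\cT}\sum_{j\notin B}\sigma_t\Big[\sum_{t'}\pi_{tt'}\av_{l,h}\gamma_{ab}\tilde\bR_l\tilde\bC_h^\top\hat\bC^g_{tj}
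+\av_{l',s}\gamma_{ac}\hat\bF_t^g\tilde\bGam^{-1}\tilde\bF_s^\top\tilde\bR_{l'}\Big].
\]
On typical patches the Cauchy--Schwarz inequality gives
\[
\|\hat\bC^g_{tj}\|\le\Lambda\big(1+\rms_{l',s}e_{s,l'j}\big),\qquad \|\hat\bF^g_t\|\lesssim f_t\big(1+\rms_{l,h}e^\alpha_{t,lh}\big).
\]
Together with Lemma~\ref{L2}, this bounds the norm of the vector multiplying each covariance by $\Lambda$ times a product of three envelopes and at most two of the $f_t$. Each such product has bounded $L^2$ norm given the draws, by H\"older's inequality and the independence of factors and noise.

It remains to add up the weights of these products. Since $j\ne h$, the part $1\{t=t'\}$ of $\pi_{tt'}$ has total weight at most $\av_{l,h}d_{1,i}(l,h)/q$. The part $\alpha/T$ has total weight $\lesssim(qT)^{-1}$, by summing over $(t,j)$ with $b$ fixed, and we include it in $\lambda P_i^g$. Since $|t-s|\ge T/4$, the terms with $\gamma_{ac}$ have total weight $\lesssim\av_{l'}d_{2,i}(l')/T$. Minkowski's inequality now gives the bound on $Q_i^g$.

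\smallskip\noindent\emph{Step 4: the rows in $A_0$.}
With averages over $i'\in A_0$,
\[
\bV^g=\av_{i'}(\bU^g_{i'}-\bze^\sigma_{i'})\tilde\bR_{i'}^\top+\av_{i'}\bze^\sigma_{i'}(\tilde\bR_{i'}-\bR_{i'})^\top+\av_{i'}\bze^\sigma_{i'}\bR_{i'}^\top .
\]
The last two terms do not depend on $g$. The first of them is $o_p((qT)^{-1/2})$ by Lemma~\ref{L3} and the Cauchy--Schwarz inequality, and the second is $O_p((nqT)^{-1/2})$ by Lemma~\ref{L1}. The bound on $\bV^g$ therefore holds with
\[
P_0^g=(qT)^{-1/2}+\av_{i'}\omega_{i'}P^g_{i'},\qquad Q_0^g=\av_{i'}\omega_{i'}Q^g_{i'} ,
\]
and these satisfy \eqref{moments} by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{L5}
Let $2\le\nu\le6$. The cumulants of order $\nu$ of $N^{-1}{\rm Binomial}(N,u)$ and of ${\rm Beta}(x+1,N-x+1)$ are $O(N^{1-\nu})$, uniformly in $u\in[0,1]$ and $0\le x\le N$.
\end{lemma}

\begin{proof}
The binomial case follows from additivity of cumulants. The moment generating function $M$ of the beta law solves Kummer's equation $zM''+(N+2-z)M'=(x+1)M$. Write $M'/M=\sum_{m\ge0}y_mz^m$, so that $m!\,y_m$ is the cumulant of order $m+1$. Comparing coefficients gives $0\le y_0\le1$ and
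\[
(N+2+m)\,y_m=y_{m-1}-\sum_{m'=0}^{m-1}y_{m'}y_{m-1-m'},\qquad m\ge1 .
\]
By induction, $y_m=O(N^{-m})$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Agarwal et al.(2012)]{ANW} Agarwal, A., S. Negahban, and M. J. Wainwright (2012). Noisy matrix decomposition via convex relaxation: Optimal rates in high dimensions. \emph{Annals of Statistics} 40, 1171--1197.

\bibitem[Bai(2003)]{Bai} Bai, J. (2003). Inferential theory for factor models of large dimensions. \emph{Econometrica} 71, 135--171.

\bibitem[Barigozzi et al.(2022)]{BHLT} Barigozzi, M., Y. He, L. Li, and L. Trapani (2022). Statistical inference for large-dimensional tensor factor model by iterative projections. arXiv:2206.09800.

\bibitem[Bollen(1996)]{Bol} Bollen, K. A. (1996). An alternative two stage least squares (2SLS) estimator for latent variable equations. \emph{Psychometrika} 61, 109--121.

\bibitem[Cen et al.(2026)]{CWC} Cen, Z., F. Wang, and H. Cho (2026). Federated estimation of loading spaces in tensor factor models under differential privacy. arXiv:2611.01903.

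\bibitem[Chen et al.(2026)]{CHJX} Chen, B., Y. Han, T. Ji, and K. Xu (2026). Estimation and inference for matrix factor models with unknown loading groups. arXiv:2612.15700.

\bibitem[Chen and Fan(2023)]{CF} Chen, E. Y. and J. Fan (2023). Statistical inference for high-dimensional matrix-variate factor models. \emph{Journal of the American Statistical Association} 118, 1038--1055. arXiv:2001.01890.

\bibitem[Davydov(1968)]{Dav} Davydov, Yu. A. (1968). Convergence of distributions generated by stationary stochastic processes. \emph{Theory of Probability and Its Applications} 13, 691--696.

\bibitem[Diaconis et al.(2008)]{DKS} Diaconis, P., K. Khare, and L. Saloff-Coste (2008). Gibbs sampling, exponential families and orthogonal polynomials. \emph{Statistical Science} 23, 151--178.

\bibitem[Fan et al.(2013)]{FLM} Fan, J., Y. Liao, and M. Mincheva (2013). Large covariance estimation by thresholding principal orthogonal complements. \emph{Journal of the Royal Statistical Society, Series B} 75, 603--680.

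\bibitem[Giraitis and Surgailis(1986)]{GS} Giraitis, L. and D. Surgailis (1986). Multivariate Appell polynomials and the central limit theorem. In \emph{Dependence in Probability and Statistics}, 21--71. Birkh\"auser.

\bibitem[Han(2008)]{Han} Han, C. (2008). Detecting invalid instruments using $L_1$-GMM. \emph{Economics Letters} 101, 285--287.

\bibitem[He et al.(2024)]{HHLW} He, Y., Y. Hou, H. Liu, and Y. Wang (2024). Generalized principal component analysis for large-dimensional matrix factor model. arXiv:2411.06423.

\bibitem[Madansky(1964)]{Mad} Madansky, A. (1964). Instrumental variables in factor analysis. \emph{Psychometrika} 29, 105--113.

\bibitem[Owen and Perry(2009)]{OP} Owen, A. B. and P. O. Perry (2009). Bi-cross-validation of the SVD and the nonnegative matrix factorization. \emph{Annals of Applied Statistics} 3, 564--594.

\bibitem[Tsybakov(2009)]{Tsy} Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

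\bibitem[Volkonskii and Rozanov(1959)]{VR} Volkonskii, V. A. and Yu. A. Rozanov (1959). Some limit theorems for random functions. I. \emph{Theory of Probability and Its Applications} 4, 178--197.

\bibitem[Wang et al.(2019)]{WLC} Wang, D., X. Liu, and R. Chen (2019). Factor models for matrix-valued high-dimensional time series. \emph{Journal of Econometrics} 208, 231--248.

\bibitem[Yu et al.(2022)]{YHKZ} Yu, L., Y. He, X. Kong, and X. Zhang (2022). Projected estimation for large-dimensional matrix factor models. \emph{Journal of Econometrics} 229, 201--217. arXiv:2003.10285.

\bibitem[Zhang et al.(2022)]{ZCW} Zhang, A. R., T. T. Cai, and Y. Wu (2022). Heteroskedastic PCA: Algorithm, optimality, and applications. \emph{Annals of Statistics} 50, 53--80.

\bibitem[Zhang and Xia(2018)]{ZX} Zhang, A. and D. Xia (2018). Tensor SVD: Statistical and computational limits. \emph{IEEE Transactions on Information Theory} 64, 7311--7338.

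\bibitem[Zhao and Chen(2026)]{ZC} Zhao, D. and J. Chen (2026). Factor model estimation for high-dimensional time series with heteroskedastic noise. arXiv:2610.00766.

\end{thebibliography}
\end{document}
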